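# Complex random walks for high-order heat equations: exact convergence time, optimal walks, and a Feynman–Kac formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonaccorsi and Mazzucchi proposed to represent the solution of $\partial_tu=\frac{\alpha}{N!}\partial_x^Nu$, $u(0)=f$, as $\lim_n\mathbb Ef(x+W_n(t))$, where $W_n$ is a rescaled complex random walk. For every bounded step law, and every entire $f$ bounded on horizontal strips, we compute the time at which uniform convergence turns into exponential divergence. This gives necessary and sufficient conditions for their walk, and shows that their theorem does not hold in the generality stated. We then construct a walk with steps on a circle that converges for as long as a bounded solution exists. The same construction gives a Feynman–Kac formula in every dimension, with unbounded potentials allowed in the parabolic case.

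## 1. Background

Fix an integer $N\ge3$ and $\alpha\in\mathbb C\setminus\{0\}$. Put
$$q=\frac N{N-1},\qquad a=\frac{i^N\alpha}{N!},\qquad D=-i\partial_x ,$$
and consider
$$\partial_tu=\frac{\alpha}{N!}\,\partial_x^Nu=aD^Nu,\qquad u(0,\cdot)=f.\tag{1}$$
We take $t\ge0$. Negative times correspond to replacing $\alpha$ by $-\alpha$.

A *step* is a bounded complex random variable $\xi$ with $\mathbb E\xi^k=0$ for $1\le k<N$ and $\mathbb E\xi^N=\alpha$. It has *accuracy* $r\in\mathbb N$ if
$$\psi(s):=\mathbb Ee^{is\xi}=e^{as^N}+O(|s|^{N+r})\qquad(s\to0).$$
Every step has accuracy $1$. The *root step*, uniform on the $N$-th roots of $\alpha$, has accuracy $N$. With independent copies $\xi_j$ of $\xi$, set
$$W_n(t)=n^{-1/N}\sum_{j=1}^{\lfloor nt\rfloor}\xi_j,\qquad u_n(t,x)=\mathbb Ef(x+W_n(t)).$$

**The original statement.** The main theorem of Bonaccorsi and Mazzucchi [BM, Section 5 of the arXiv version] concerns the root step. It asserts that $u_n(t,x)\to\int e^{ixy+tay^N}d\mu(y)$ for $t$ in an interval $(T_1,T_2)\ni0$, provided that
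$$f(x)=\int e^{ixy}d\mu(y),\qquad \int e^{L|y|}d|\mu|<\infty\ \ \forall L,\qquad \int|e^{tay^N}|\,d|\mu|<\infty\ \ \forall t\in(T_1,T_2).\tag{2}$$
The proof appeals to dominated convergence, but (2) does not supply a dominating function. Section 4 gives counterexamples.

**Later results.** The best valid results I know for this walk are due to Bonaccorsi, Calcaterra and Mazzucchi [BCM] and to Bonaccorsi, D'Ovidio and Mazzucchi [BDM]. They prove convergence, at rate $1/n$, for $f$ of exponential type. At $x=0$, [BDM] allows more generally $f=\sum c_kz^k$ with
$$\sum_{k\ge2}|c_{Nk}|\,C^k\big(Nk/\log(Nk+1)\big)^{Nk}<\infty\quad\text{for all }C.$$
This still forces $\sum c_{Nk}z^{Nk}$ to have order at most one.

**Potentials.** For this walk, [BCM] proves a Feynman–Kac formula for time-dependent potentials that are linear in $x$. There are also results by other methods:

- Burdzy and Mądrecki [BuM] treat $N=4$ with linear potentials.
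- Mazzucchi [M] treats potentials that are Fourier transforms of measures, using oscillatory integrals instead of probability measures.
- Platonova [P1, P2] approximates even-order heat and Schrödinger evolutions with a potential (bounded in [P2]) by expectations of functionals of a random point field.

## 2. Results

Let $\mathcal B$ be the space of entire functions bounded on every horizontal strip. It contains every $f$ satisfying (2). Define
$$\sigma_\pm(f)=\limsup_{v\to+\infty}v^{-q}\log^+\sup_{x\in\mathbb R}|f(x\mp iv)|\in[0,\infty],$$
$$\kappa_\pm(\xi)=\sup_{s>0}s^{-N}\log^+|\psi(\pm s)|,\qquad \kappa^0_\pm=\max\{0,(\pm1)^N\operatorname{Re}a\}.$$
The expansion of $\psi$ at $0$ and the boundedness of $\xi$ give $\kappa^0_\pm\le\kappa_\pm<\infty$. With the convention $0\cdot\infty=0$, define $0\le T_\xi\le T_0\le\infty$ by
$$\boxed{\ \frac1{T_\xi}=\max_\pm N\kappa_\pm\,(q\sigma_\pm)^{N-1},\qquad \frac1{T_0}=\max_\pm N\kappa^0_\pm\,(q\sigma_\pm)^{N-1}.\ }$$

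A *bounded solution on* $[0,T]$ is a bounded continuous function on $[0,T]\times\mathbb R$ that equals $f$ at $t=0$ and solves (1) in distributions.

**Theorem 1 (exact convergence time).** *Let $\xi$ be a step of accuracy $r$, and let $f\in\mathcal B$.*

*(a) For $T<T_0$ there is a unique bounded solution $u$ on $[0,T]$, and it is smooth. For $T>T_0$ there is none.*

*(b) For $T<T_\xi$,*
$$\sup_{t\le T}\|u_n(t)-u(\lfloor nt\rfloor/n)\|_\infty=O(n^{-r/N}),\qquad \sup_{t\le T}\|u_n(t)-u(t)\|_\infty=O(n^{-\min(1,r/N)}).$$

*(c) For every $t>T_\xi$, we have $\limsup_n n^{-1}\log\|u_n(t)\|_\infty>0$.*

No claim is made at $t=T_\xi$.

**Corollary 2.** *Suppose $\xi$ takes finitely many values, as the root step does. Then $\kappa_+,\kappa_->0$. Hence, for $f\in\mathcal B$, the functions $u_n(t)$ converge uniformly on $\mathbb R$*

- *for some $t>0$ if and only if $\sigma_+,\sigma_-<\infty$;*
- *for all $t>0$ if and only if $\sigma_+=\sigma_-=0$.*

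Thus the true threshold is growth of order $N/(N-1)$. For $f(x)=e^{-x^2}$, every finitely supported walk diverges in the sup norm at every positive time. Proposition 6 gives a companion result for data that are unbounded on $\mathbb R$.

A different step removes the obstruction entirely. We construct it in any dimension.

**Theorem 3 (optimal steps).** *Let $P$ be a complex homogeneous polynomial of degree $N$ on $\mathbb R^d$, and let $r\in\mathbb N$. There are a random vector $\xi$, with a positive density on a torus $\{|z_1|=\dots=|z_d|=R\}$, and a complex function $g\in C_c^\infty(\mathbb R^d)$ such that:*

*(i) $\mathbb EF(\xi)=\int_{\mathbb R^d}Fg\,dx$ for every entire $F$;*

*(ii) $\psi(s):=\mathbb Ee^{is\cdot\xi}=e^{P(s)}+O(|s|^{N+r})$ as $s\to0$;*

*(iii) $|\psi(s)|<\max\{1,|e^{P(s)}|\}$ for $s\in\mathbb R^d\setminus\{0\}$.*

*In particular, for $d=1$ and $P(y)=ay^N$, this is a step of accuracy $r$ with $T_\xi=T_0$ for every $f\in\mathcal B$.*

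Under (2), the function $\int e^{ixy+tay^N}d\mu$ is a bounded solution on $[0,T]$ for each $T<T_2$, so $T_0\ge T_2$. Take the new step with $r\ge N$. Then **the representation sought in [BM] holds under their hypotheses, and for every $f\in\mathcal B$ throughout $[0,T_0)$, uniformly in $x$ and with error $O(1/n)$.**

Now add a potential:
$$\partial_tu=P(D)u-Vu,\qquad u(0)=f\quad\text{on }\mathbb R^d.\tag{3}$$
Call $P$ *parabolic* if $\operatorname{Re}P(y)\le-c|y|^N$ for some $c>0$. An example is $P(D)=-(-\Delta)^M$, the operator that motivates [BM]. For entire $f$ and $V$, put
$$U_n(t,x)=\mathbb E\Big[e^{-\int_0^tV(x+W_n(s))\,ds}f(x+W_n(t))\Big].$$
This is the expectation of a bounded random variable.

**Theorem 4 (Feynman–Kac formula).** *Let $\operatorname{Re}P\le0$ on $\mathbb R^d$, let $\xi$ be as in Theorem 3, and let $f,V$ be entire. The hypotheses below concern only their restrictions to $\mathbb R^d$.*

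*(a) Suppose $P$ is parabolic and $|V(x)|+\log^+|f(x)|=o(|x|^q)$. Then $U_n\to u$ locally uniformly on $[0,\infty)\times\mathbb R^d$. Here $u$ is the unique continuous solution of*
$$u(t)=e^{tP(D)}f-\int_0^te^{sP(D)}\big(Vu(t-s)\big)\,ds\tag{4}$$
*with $\sup_{t\le T}\log^+|u(t,x)|=o(|x|^q)$ for all $T$.*

*(b) Suppose $f$ and $V$ are Fourier transforms of finite measures. Then $U_n(t)$ converges uniformly on $\mathbb R^d$ to the solution of (4) in that class.*

*(c) Suppose $f\in L^2$. Suppose also that either $V$ is bounded, or $P$ is parabolic and $|\operatorname{Im}V|\le C(\operatorname{Re}V+C)$ for some $C>0$. Let $H=-P(D)+V$, as an operator sum or a form sum respectively. Then $U_n(t)\to e^{-tH}f$ in $L^2$, uniformly for bounded $t$.*

*Part (c) also holds for non-analytic $f\in L^2$ and $V\in L^\infty_{\rm loc}$ satisfying its hypotheses. One then forms $U_n$ with any entire $f_n\to f$ in $L^2$ and $V_n\to V$ in $L^2_{\rm loc}$ such that $\operatorname{Re}V_n$ is bounded below on $\mathbb R^d$ uniformly in $n$.*

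Such approximants exist: convolve $f$ and $V1_{\{|x|\le n\}}$ with sufficiently narrow Gaussians. For parabolic $P$, part (c) covers every locally bounded real potential that is bounded below, with no growth restriction. Parts (b) and (c) include dispersive equations of odd order.

**Credit for ideas.**

- Convergence of unstable difference schemes on analytic data goes back at least to Dahlquist [D].
- Replacing a complex weight by a positive measure on the complexified space is an idea of Salcedo [S]; see also [SW].
- Signed random walks for (1) appear in [L].
- Lemma 7 follows the standard contour-shift method for convolution powers [RS, ARV].
- The energy argument for Theorem 4(c) is in the spirit of Kato [K2].

## 3. Proof of Theorem 1

In this section $\|\cdot\|$ is the sup norm on $\mathbb R$. Throughout the paper, $h=n^{-1/N}$ and $m=\lfloor nt\rfloor$, except where $m$ is a free index.

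### 3.1 Frequency decomposition

Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(y-j)=1$. For bounded $w$, let $w_j=\chi(D-j)w$. Then $\|w_j\|\le C\|w\|$, and $w=\sum w_j$ in $\mathcal S'$.

Let $I_j=[j-2,j+2]$. If $M$ is smooth near $I_j$, then $M(D)w_j$ is well defined and
$$\|M(D)w_j\|\le C\|M\|_{C^1(I_j)}\|w_j\|,\tag{5}$$
with $C$ independent of $j$. To see this, multiply $M$ by a translate of a fixed cutoff, supported in $I_j$ and equal to $1$ on $[j-1,j+1]$. The resulting symbol $M_1$ has a convolution kernel of $L^1$ norm at most $C(\|M_1\|_2+\|M_1'\|_2)$, by Cauchy–Schwarz and Plancherel.

The kernel of $\chi(D-j)$ is entire and decays rapidly in horizontal strips. For $f\in\mathcal B$ and $z\in\mathbb C$, Cauchy's theorem therefore gives $(f(\cdot+z))_j=e^{izD}f_j$. Since $W_n(t)$ is bounded, we may take expectations:
$$(u_n(t))_j=\psi(hD)^mf_j.\tag{6}$$

**Lemma 5.** *For $f\in\mathcal B$, the norms $\|f_j\|$ decay faster than any exponential. Moreover,*
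$$b_\pm:=\liminf_{j\to\pm\infty}\frac{-\log\|f_j\|}{|j|^N}=\frac1{N(q\sigma_\pm)^{N-1}}\in[0,\infty].$$

*Proof.* For real $v$, let $\Lambda(v)=\|f(\cdot-iv)\|$. We have $(f(\cdot-iv))_j=e^{vD}f_j$. Applying (5) to $e^{\mp vy}$ gives
$$\|f_j\|\le Ce^{3|v|-vj}\Lambda(v),\qquad \Lambda(v)\le C\sum_je^{3|v|+vj}\|f_j\|.\tag{7}$$
The first inequality proves the decay.

By symmetry it remains to treat the sign $+$. Let $b,\sigma\in(0,\infty)$ satisfy $Nb(q\sigma)^{N-1}=1$. Then $by^N$ and $\sigma v^q$ are Legendre conjugates on $[0,\infty)$.

If $\sigma_+<\sigma$, then $\Lambda(v)\le Ce^{\sigma v^q}$ for $v\ge0$. Minimizing the first bound in (7) over $v$ gives $\|f_j\|\le Ce^{-b(j-3)^N}$ for $j\ge3$. Hence $b_+\ge b$.

If $b_+>b$, then $\sum_{j\ge0}e^{bj^N}\|f_j\|<\infty$. For $v,j\ge0$ we have $vj\le bj^N+\sigma v^q$, so the second bound in (7) gives $\Lambda(v)\le Ce^{3v+\sigma v^q}$. Hence $\sigma_+\le\sigma$.

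These two implications, valid for all such pairs $(b,\sigma)$, prove the formula, including the cases $0$ and $\infty$. ∎

It follows that $T_\xi=\min_\pm b_\pm/\kappa_\pm$ and $T_0=\min_\pm b_\pm/\kappa^0_\pm$, where a quotient with zero denominator is $\infty$.

Put $K(y)=\kappa_\pm|y|^N$ for $\pm y\ge0$. For $T<T_\xi$, Lemma 5 gives
$$\sum_j\|f_j\|\sup_{y\in I_j}e^{L|y|+TK(y)}<\infty\qquad\text{for every }L.\tag{8}$$
On a half-line where $\kappa_\pm>0$, this uses $T\kappa_\pm<b_\pm$. On a half-line where $\kappa_\pm=0$, it uses the superexponential decay. The same statement holds for $T<T_0$ with $\kappa^0_\pm$ in place of $\kappa_\pm$.

### 3.2 Part (a)

Let $T<T_0$. By (5) and the last remark, the series
$$u(t)=\sum_je^{taD^N}f_j\tag{9}$$
and all its term-by-term derivatives converge uniformly on $[0,T]\times\mathbb R$. So $u$ is a smooth solution with bounded derivatives.

Conversely, let $w$ be a bounded solution on some $[0,T]$. Testing the equation against translates of the kernel of $\chi(D-j)$ gives
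$$w(t)_j=f_j+\int_0^taD^Nw(s)_j\,ds.$$
By (5) and Gronwall's inequality, $w(t)_j=e^{taD^N}f_j$. This proves uniqueness. It also gives
$$\|f_j\|\le C\|e^{-Tay^N}\|_{C^1(I_j)}\|w(T)\|.$$
Hence $b_\pm\ge T\kappa_\pm^0$, that is, $T\le T_0$.

### 3.3 Part (b)

Let $|\xi|\le R$ and $\rho(s)=\psi(s)-e^{as^N}$. For real $s$, both $|\psi(s)|$ and $|e^{as^N}|$ are at most $e^{K(s)}$, and $|\psi'(s)|\le Re^{R|s|}$. Use these bounds for $|s|\ge1$ and Taylor's formula for $|s|\le1$. This gives
$$|\rho(s)|\le C|s|^{N+r}e^{K(s)},\qquad|\rho'(s)|\le C|s|^{N+r-1}e^{R|s|+K(s)}.$$

Put $A(y)=\psi(hy)$ and $B(y)=e^{ay^N/n}$, so that $|A|,|B|\le e^{K(y)/n}$. For $0\le k\le nT$,
$$|A^k-B^k|\le k|\rho(hy)|e^{(k-1)K(y)/n}\le CTh^r|y|^{N+r}e^{kK(y)/n}.$$
For $m\ge1$ we also have
$$(A^m-B^m)'=mh\,\rho'(hy)A^{m-1}+\tfrac mn\,Nay^{N-1}B\,(A^{m-1}-B^{m-1}).$$
Hence, uniformly in $t\le T$,
$$|A^m-B^m|+|(A^m-B^m)'|\le Ch^re^{(R+1)|y|+TK(y)}.$$

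By (6) and (9), $u_n(t)-u(m/n)=\sum_j(A^m-B^m)(D)f_j$. Now (5) and (8) give the first estimate. The second follows because $\partial_tu$ is bounded.

### 3.4 Part (c)

By symmetry, suppose $t\kappa_+>b_+$. Choose $b>b_+$ and $s_0>0$ such that
$$\delta:=t\log|\psi(s_0)|-bs_0^N>0.$$
There are infinitely many $j>0$ with $\|f_j\|\ge e^{-bj^N}$. For each of them, take $n=\lceil(j/s_0)^N\rceil$.

Along this sequence, $hy\to s_0$ uniformly for $y\in I_j$. So $A(y)=\psi(hy)$ eventually has no zero on $I_j$, and
$$\|A^{-m}\|_{C^1(I_j)}\le e^{-nt\log|\psi(s_0)|+o(n)}.$$
By (6), $f_j=A^{-m}(D)(u_n(t))_j$. Therefore (5) gives
$$e^{-bns_0^N}\le\|f_j\|\le e^{-nt\log|\psi(s_0)|+o(n)}\|u_n(t)\|.$$
Thus $\|u_n(t)\|\ge e^{\delta n-o(n)}$ along this sequence. ∎

## 4. Finitely supported steps

**Proof of Corollary 2.** The step cannot be real, because $\mathbb E\xi^2=0$ and $\mathbb E\xi^N\ne0$. Since $\mathbb E\xi=0$, the least value of $\operatorname{Im}\xi$ is some $-v<0$.

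Let $x_k-iv$ be the atoms at that height, with masses $p_k$. As $s\to+\infty$,
$$e^{-vs}\psi(s)=\sum_kp_ke^{isx_k}+o(1).$$
The sum has mean square $\sum p_k^2>0$, so it does not tend to $0$. Hence $\psi$ is unbounded on $(0,\infty)$, and $\kappa_+>0$. The greatest value of $\operatorname{Im}\xi$ gives $\kappa_->0$ in the same way. Now apply Theorem 1. ∎

**Pointwise convergence also fails under (2).** Take $N=4$ and $\alpha=-4$. The root step is uniform on $\{\pm1\pm i\}$, and $\psi(s)=\cos s\cosh s$. The measure $d\mu=e^{-y^4}dy$ satisfies (2) on $(-6,T_2)$ for any $T_2>0$. However,
$$u_n(50,0)=n^{1/4}\int_{\mathbb R}\big[(\cos s\cosh s)^{50}e^{-s^4}\big]^nds\longrightarrow+\infty.$$
Indeed, the bracket is continuous and nonnegative. At $s=\pi$ it exceeds $e^{100-\pi^4}>1$, because $\cosh\pi>e^2$.

Counterexamples exist for every $N$ and $\alpha$. After reversing time if necessary, assume $\operatorname{Re}a\le0$. Consider the Banach space of measures on $[0,\infty)$ with finite norm $\int e^{y^N}d|\mu|$. All its elements satisfy (2) on $(-1/|a|,T_2)$ for any $T_2>0$.

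For $t>1/\kappa_+$, choose $s_0>0$ with $t\log|\psi(s_0)|>s_0^N$. Testing on a point mass at $s_0/h$ shows that the bounded functional $\mu\mapsto u_n(t,0)$ has norm at least $|\psi(s_0)|^me^{-ns_0^N}\to\infty$. By the uniform boundedness principle, $u_n(t,0)$ is unbounded for some $\mu$.

The next result raises the admissible order in [BCM, BDM] from $1$ to $q$, without assuming boundedness on $\mathbb R$.

**Proposition 6.** *Let $\xi$ be the root step, and let $f$ be entire with*
$$\sigma:=\limsup_{R\to\infty}R^{-q}\log^+\max_{|z|=R}|f(z)|<\infty.$$
*If $N|a|(q\sigma)^{N-1}T<1$, then*
$$u_n(t,z)=\sum_{k\ge0}\frac{(\alpha t/N!)^k}{k!}f^{(Nk)}(z)+O(1/n),$$
*uniformly for $t\le T$ and $z$ in compact sets. The series solves (1). The bound on $T$ is sharp.*

*Proof.* We have $\mathbb Ee^{\lambda\xi}=\Phi(\alpha\lambda^N/N!)$, where $\Phi(w)=\sum_k(N!)^kw^k/(Nk)!$. Let $c_{m,k}$ be the coefficient of $w^k$ in $\Phi^m$. Taylor expansion of $f$ gives
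$$u_n(t,z)=\sum_kc_{m,k}\,n^{-k}(\alpha/N!)^kf^{(Nk)}(z).$$

Since $(Nk)!\ge k!(N!)^k$, the coefficients of $\Phi$ lie between those of $1+w$ and those of $e^w$. Thus $\binom mk\le c_{m,k}\le m^k/k!$, and
$$0\le t^k-\frac{k!\,c_{m,k}}{n^k}\le t^k-\prod_{i=1}^k\Big(t-\frac in\Big)_+\le\frac{k^2T^{k-1}}n.$$

For $\sigma'>\sigma$ and $z$ in a compact set, Cauchy's estimate with the optimal radius gives
$$|f^{(Nk)}(z)|\le C\,(Nk)!\,\big(eq\sigma'/(Nk)\big)^{(N-1)k}.$$
By Stirling's formula, $\limsup_k(\sup_z|f^{(Nk)}(z)|/k!)^{1/k}\le N(q\sigma)^{N-1}$. So the series and the error terms are dominated by convergent geometric series. Termwise differentiation gives (1).

For sharpness, take $f=\sum_kk!\,\beta^kz^{Nk}/(Nk)!$ with $\alpha\beta>0$. The coefficient formula for the type of an entire function gives $N(q\sigma)^{N-1}=|\beta|$. All terms of $u_n(t,0)$ are nonnegative, and the $k$-th tends to $(|a\beta|t)^k$. By Fatou's lemma, $u_n(t,0)\to\infty$ when $|a\beta|t\ge1$. ∎

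## 5. Proof of Theorem 3

**Step 1: the function $\psi$.** Choose an odd $p$ with $2l:=N(p+1)\ge N+r$, and put $Q=\sum_{k=0}^pP^k/k!$. Then $Q=e^P+O(|s|^{2l})$ near $0$, and $\deg Q<2l$. Hence, for some $C_0$,
$$|Q(s)|\le\max\{1,|e^{P(s)}|\}\,(1+C_0|s|^{2l})\qquad(s\in\mathbb R^d).$$

Let $\eta\in C_c^\infty(\mathbb R^d)$ be an even probability density, and let $\phi_0$ be the characteristic function of $\eta*\eta$. Then $0\le\phi_0\le1$ and $1-\phi_0\asymp\min(1,|s|^2)$. Put
$$\phi=1-(1-\phi_0)^l.$$
This is a polynomial in $\phi_0$ without constant term, so it is the Fourier transform of a $C_c^\infty$ function. In particular it decays rapidly. Also $0\le\phi\le1$ and $1-\phi\asymp\min(1,|s|^{2l})$. Therefore $c|s|^{2l}\phi\le1-\phi$ for some $c>0$, that is,
$$\phi(s)\le(1+c|s|^{2l})^{-1}.$$

Choose $\lambda$ with $c\lambda^{2l}>C_0$, and define $\psi(s)=Q(s)\phi(\lambda s)$. This function satisfies the estimates in (ii) and (iii). Moreover $\psi(s)=\int e^{is\cdot x}g(x)\,dx$ for some $g\in C_c^\infty$ with $\int g=1$.

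**Step 2: a probability law with this transform.** For $\beta\in\mathbb N_0^d$, let $\mu_\beta=\int x^\beta g\,dx$. Since $g$ has compact support, $\sum_{\beta\ne0}|\mu_\beta|R^{-|\beta|}<\frac12$ for large $R$. Then
$$(2\pi)^{-d}\Big(1+2\operatorname{Re}\sum_{\beta\ne0}\mu_\beta R^{-|\beta|}e^{-i\beta\cdot\theta}\Big)$$
is a positive probability density on $[0,2\pi)^d$. Let $\Theta$ have this density, and put $\xi=(Re^{i\Theta_1},\dots,Re^{i\Theta_d})$.

Orthogonality of characters gives $\mathbb E\xi^\beta=\mu_\beta$ for all $\beta\in\mathbb N_0^d$. Taylor series of entire functions converge locally uniformly, so (i) follows. In particular $\mathbb Ee^{is\cdot\xi}=\psi(s)$.

For $d=1$ and $P=ay^N$, (ii) says that $\xi$ is a step of accuracy $r$, and (iii) gives $\kappa_\pm=\kappa^0_\pm$. Hence $T_\xi=T_0$. ∎

**An explicit example.** For Theorem 1 alone, simpler steps suffice. Let $\xi=3e^{i\Theta}$, where $\Theta$ has density
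$$\frac1{2\pi}\Big(1-\sum_{k\ge2}\frac{4^{k-1}-1}{9^k}\cos2k\theta\Big).$$
The odd moments vanish, and $\mathbb E\xi^{2k}=(1-4^{k-1})/2$ for $k\ge1$. Hence $\psi(s)=1-\sin^4(s/2)$ and $\kappa_\pm=0$. This walk solves $\partial_tu=-\frac1{16}\partial_x^4u$ for all $f\in\mathcal B$ and all $t\ge0$.

## 6. Proof of Theorem 4

Define
$$\Pi_nw(x)=\int_{\mathbb R^d}w(x+hz)g(z)\,dz=\psi(hD)w(x).$$
For entire $w$, the function $\Pi_nw$ is entire, and it equals $\mathbb Ew(x+h\xi)$ by Theorem 3(i). Independence of the steps gives
$$U_n(t)=(e^{-V/n}\Pi_n)^m\big(e^{-(t-m/n)V}f\big).\tag{10}$$

Alternatively, expand the exponential inside the expectation. All the random variables are bounded, so
$$U_n(t)=\sum_{k\ge0}(-1)^kJ_{k,n}(t),\qquad J_{k,n}(t)=\int_{\Delta_k(t)}\Pi_n^{m_1}V\,\Pi_n^{m_2}\cdots V\,\Pi_n^{m_{k+1}}f\,ds.\tag{11}$$
Here $\Delta_k(t)=\{0<s_1<\dots<s_k<t\}$, $s_0=0$, $s_{k+1}=t$, and $m_i=\lfloor ns_i\rfloor-\lfloor ns_{i-1}\rfloor$.

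For real $x$, both formulas involve only the values of $f$ and $V$ on $\mathbb R^d$. Also $|\psi|\le1$ on $\mathbb R^d$, by (iii).

### 6.1 Part (a)

For $m\ge1$, let $G_m(z)=m^{d/N}g^{*m}(m^{1/N}z)$, and put $G_0=g$. Define $G_\infty$ by $\int e^{iy\cdot z}G_\infty(z)\,dz=e^{P(y)}$. All these functions have integral $1$, and
$$\Pi_n^mw(x)=\int w\big(x+(m/n)^{1/N}z\big)G_m(z)\,dz,\qquad e^{\tau P(D)}w(x)=\int w(x+\tau^{1/N}z)G_\infty(z)\,dz.$$
The second formula defines $e^{\tau P(D)}$ on growing functions.

**Lemma 7.** *If $P$ is parabolic, then $G_m\to G_\infty$ pointwise. There are $C_1,\gamma>0$ such that $|G_m(z)|\le C_1e^{-3\gamma|z|^q}$ for $0\le m\le\infty$.*

*Proof.* We first show that
$$|\psi(s+iv)|\le\frac{e^{C|v|^N}}{1+c|s|^N}\qquad(s,v\in\mathbb R^d).\tag{12}$$
We use the Paley–Wiener bound $|\psi(s+iv)|\le Ce^{C|v|}/(1+|s|^N)$, and consider three regions.

1. Parabolicity and Young's inequality give $\operatorname{Re}P(s+iv)\le-2c|s|^N+C|v|^N$. Property (ii) concerns Taylor coefficients, so it also holds for complex arguments. Hence $\log|\psi(s+iv)|\le-c|s|^N+C'|v|^N$ for $|s|,|v|\le\delta$, if $\delta$ is small. This gives (12) there.

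2. By (iii), Paley–Wiener and compactness, there is $\delta'\in(0,\delta]$ such that $\sup|\psi|<1$ on $\{|s|\ge\delta,\ |v|\le\delta'\}$. The function $|s|^N|\psi|$ is bounded on this set. So $(1+c|s|^N)|\psi|\le1$ there for small $c$.

3. For $|v|\ge\delta'$, (12) follows directly from Paley–Wiener after enlarging $C$.

Since $(1+x/m)^m$ increases with $m$ for $x\ge0$, we obtain for $m\ge d$
$$\big|\psi(m^{-1/N}(y+iv))\big|^m\le e^{C|v|^N}(1+c|y|^N/d)^{-d}.$$
The right side is integrable in $y$. Now
$$G_m(z)=(2\pi)^{-d}\int e^{-iy\cdot z}\psi(m^{-1/N}y)^m\,dy.$$
By (ii) and dominated convergence, $G_m\to G_\infty$ pointwise. Shifting the contour by $iv$ gives $|G_m(z)|\le Ce^{v\cdot z+C|v|^N}$. The choice $v=-\varepsilon|z|^{q-2}z$, with $\varepsilon$ small, yields the bound, because $(q-1)N=q$. The finitely many $G_m$ with $m<d$ are bounded and compactly supported. ∎

Write $\tau_i=m_i/n$ and $x_i=x+\sum_{j\le i}\tau_j^{1/N}z_j$. Then
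$$J_{k,n}(t,x)=\int_{\Delta_k(t)}\int\prod_{i=1}^kV(x_i)\;f(x_{k+1})\prod_{i=1}^{k+1}G_{m_i}(z_i)\,dz\,ds.\tag{13}$$
Define $J_{k,\infty}$ by the same formula, with $\tau_i=s_i-s_{i-1}$ and with $G_\infty$ in place of each $G_{m_i}$.

*Domination.* Fix $T$, let $t\le T$, and put $Z=\sum_j|z_j|^q$. Since $\sum\tau_j\le T$, Hölder's inequality gives $|x_i-x|^q\le T^{q/N}Z$.

Let $\Psi=|V|+\log^+|f|$. For $0<\varepsilon\le\gamma$, put
$$\Gamma(x)=\sup_{w\in\mathbb R^d}\big(\varepsilon^{-1}\Psi(x+w)-T^{-q/N}|w|^q\big)\ge0.$$
For every $\delta>0$ we have $\Psi(x+w)\le C_\delta+\delta(|x|^q+|w|^q)$. So $\Gamma$ is locally bounded and $\Gamma(x)=o(|x|^q)$. By construction, $\Psi(x_i)\le\varepsilon(\Gamma(x)+Z)$.

Use Lemma 7 and the inequality $X^k\le k!\,\gamma^{-k}e^{\gamma X}$ for $X\ge0$. For all $n\le\infty$, the integrand in (13) is then at most
$$k!\,(\varepsilon/\gamma)^k\,C_1^{k+1}\,e^{2\gamma\Gamma(x)}\,e^{-\gamma Z}\tag{14}$$
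in modulus. The simplex has volume $t^k/k!$. Put $C_2=C_1\int e^{-\gamma|z|^q}dz$, and choose $\varepsilon$ with $C_2\varepsilon T/\gamma\le\frac12$. Then
$$|J_{k,n}(t,x)|\le C_2\,(t/2T)^k\,e^{2\gamma\Gamma(x)}.\tag{15}$$

*Convergence.* Let $u=\sum_k(-1)^kJ_{k,\infty}$, and let $(t_n,x^{(n)})\to(t,x)$.

If $t>0$, rescale $\Delta_k(t_n)$ to $\Delta_k(1)$. At each point of that simplex, every $m_i$ tends to infinity, and $m_i/n$ tends to the corresponding time increment. Lemma 7, (14) and dominated convergence give $J_{k,n}(t_n,x^{(n)})\to J_{k,\infty}(t,x)$.

If $t=0$, the terms with $k\ge1$ tend to $0$ by (15). For $k=0$,
$$J_{0,n}(t_n,x^{(n)})-f(x)=\int\big(f(x^{(n)}+\tau_1^{1/N}z)-f(x)\big)G_{m_1}(z)\,dz\to0$$
by dominated convergence.

In both cases (15) lets us sum over $k$, so $U_n(t_n,x^{(n)})\to u(t,x)$. Since the sequence was arbitrary, $u$ is continuous and the convergence is locally uniform.

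*Identification.* The growth bound on $u$ follows from (15). By Fubini's theorem,
$$J_{k+1,\infty}(t)=\int_0^te^{sP(D)}\big(VJ_{k,\infty}(t-s)\big)\,ds.$$
Summing over $k$, as (14) permits, gives (4).

The difference $w$ of two solutions satisfies (4) with $f=0$. Iterate this equation $k$ times and repeat the domination step with $\sup_{t\le T}|w(t,\cdot)|$ in place of $|f|$. This gives $w(t,x)=O(2^{-k})$, so $w=0$. ∎

### 6.2 Part (b)

Work in the Banach algebra of Fourier transforms of finite measures. Its norm, the total variation of the measure, dominates the sup norm.

On this algebra $\Pi_n$ is a contraction. By (ii) and dominated convergence, $\Pi_n^{m}\to e^{\tau P(D)}$ strongly whenever $m/n\to\tau$. So the integrand of $J_{k,n}$ in (11) converges in norm, and its norm is at most $\|V\|^k\|f\|$.

By dominated convergence, (11) tends to the Dyson series for $e^{t(P(D)-V)}f$. That series is the solution of (4) in this algebra. ∎

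### 6.3 Part (c)

We prove the version with $f_n$ and $V_n$. Norms are now $L^2$ norms, and the Fourier transform is unitary.

Adding one constant to $V$ and all $V_n$ multiplies $U_n(t)$ and $e^{-tH}f$ by the same factor. So we may assume that $\operatorname{Re}V_n,\operatorname{Re}V\ge0$ and, in the form case, that $|\operatorname{Im}V|\le C\operatorname{Re}V$.

If $V$ is bounded, $H$ has domain $\{w\in L^2:P\hat w\in L^2\}$. In the form case, $N$ is even and $H$ is the operator of the closed sectorial form
$$-\int P|\hat w|^2+\int V|w|^2\quad\text{on}\quad H^{N/2}(\mathbb R^d)\cap L^2(|V|dx);$$
see [K1, Chapter VI]. The space $C_c^\infty$ is dense in this form domain: cut off and then mollify, using that $V$ is locally bounded. In both cases $-H$ generates a contraction semigroup.

Put $F_n=e^{-V_n/n}\Pi_n$, which is a contraction, and $H_n=n(1-F_n)$. We have
$$|e^{-(t-m/n)V_n}-1|\le\min(2,|V_n|/n),$$
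and the right side tends to $0$ locally in measure. Hence $e^{-(t-m/n)V_n}f_n\to f$ in $L^2$, uniformly in $t$. By (10), it remains to show that $F_n^{\lfloor nt\rfloor}\to e^{-tH}$ strongly, uniformly for bounded $t$.

The Trotter–Kurtz theorem [EK, Theorem 1.6.5] gives this conclusion for contractions $F_n$, provided each $w\in D(H)$ admits $w_n\to w$ with $H_nw_n\to Hw$. It therefore suffices to prove that, for every $v\in L^2$,
$$w_n:=(1+H_n)^{-1}v\longrightarrow(1+H)^{-1}v.$$

*Energy bound.* For any $w$ we have $\operatorname{Re}\langle H_nw,w\rangle\ge\frac n2(\|w\|^2-\|F_nw\|^2)$. Adding and subtracting $\|\Pi_nw_n\|^2$ gives
$$\|w_n\|^2+\|p_n\hat w_n\|^2+\|\omega_n\Pi_nw_n\|^2\le\operatorname{Re}\langle v,w_n\rangle,\tag{16}$$
where $p_n,\omega_n\ge0$ are defined by
$$p_n(y)^2=\tfrac n2\big(1-|\psi(hy)|^2\big),\qquad\omega_n^2=\tfrac n2\big(1-e^{-2\operatorname{Re}V_n/n}\big).$$

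By (ii), $p_n\to(-\operatorname{Re}P)^{1/2}$ locally uniformly. The maps $\zeta\mapsto n(1-e^{-\zeta/n})$ are $1$-Lipschitz on $\operatorname{Re}\zeta\ge0$ and tend locally uniformly to the identity. Consequently, in $L^2_{\rm loc}$,
$$n(1-e^{-V_n/n})\to V,\qquad\omega_n\to(\operatorname{Re}V)^{1/2}.$$

By (16), $(w_n)$ is bounded. Take any subsequence along which $w_n\rightharpoonup w$. Since $\Pi_n^*\to1$ strongly, also $\Pi_nw_n\rightharpoonup w$. So the $L^2$-bounded sequences $p_n\hat w_n$ and $\omega_n\Pi_nw_n$ converge in distributions to $(-\operatorname{Re}P)^{1/2}\hat w$ and $(\operatorname{Re}V)^{1/2}w$. Therefore
$$\mathcal E(w):=-\int\operatorname{Re}P\,|\hat w|^2+\int\operatorname{Re}V\,|w|^2\le\liminf_n\big(\|p_n\hat w_n\|^2+\|\omega_n\Pi_nw_n\|^2\big)<\infty.\tag{17}$$

*Identification.* Let $\varphi\in C_c^\infty$. Using $n|1-\psi(hy)|\le C|y|^N$, we get
$$H_n^*\varphi=n(1-\Pi_n^*)\varphi+\Pi_n^*\,n(1-e^{-\overline{V_n}/n})\varphi\longrightarrow-\overline P(D)\varphi+\overline V\varphi\quad\text{in }L^2.$$
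Hence $w-P(D)w+Vw=v$ in distributions.

If $V$ is bounded, this shows that $w\in D(H)$. In the form case, (17) puts $w$ in the form domain, and the density of $C_c^\infty$ gives $w\in D(H)$. In both cases $w=(1+H)^{-1}v$.

*Strong convergence.* We now have $\operatorname{Re}\langle v,w\rangle=\|w\|^2+\mathcal E(w)$. Together with (16) and (17), this gives $\limsup\|w_n\|\le\|w\|$. So $w_n\to w$ in norm. The limit does not depend on the subsequence, so the whole sequence converges. ∎
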